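\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{Prop}[theorem]{Proposition}
\newtheorem{Cor}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\coker}{\operatorname{coker}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\eu}[1]{\langle #1\rangle}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cT}{\mathcal T}
\newcommand{\cU}{\mathcal U}

\begin{document}

\title{Cluster characters of projective curves and Coulomb branches}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Cluster character, Serre duality, Quot scheme, Coulomb branch}

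\begin{abstract}
F.~Xu asked for the cluster algebra and the cluster multiplication theorem of an elliptic curve. We find them for every smooth projective curve over a finite field, as the case $n=2$ of a more general theorem. Counting $n$-step flags in a coherent sheaf gives a $q$-difference operator in $n$ variables. We prove that, with one shift operator inverted, these operators span exactly the quantized $K$-theoretic Coulomb branch of $GL_n$ with $g$ adjoint fields. Here $g$ is the genus, and the masses are Frobenius eigenvalues.
\end{abstract}

\maketitle

\section*{Introduction}

Caldero and Chapoton \cite{CC} expressed cluster variables \cite{FZ} through Grassmannians of submodules. A cluster multiplication theorem computes the product of two such characters from the extensions between the two objects. It is due to Caldero and Keller \cite{CK} in finite type. For acyclic quivers, Xu \cite{Xu} gave a proof resting on the Auslander--Reiten formula and an associativity property. He asked whether there are cluster algebras and multiplication theorems for coherent sheaves on weighted projective lines and on elliptic curves.

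Since then, Palu \cite{Pa} has treated 2-Calabi--Yau categories with a cluster-tilting object. Quantum multiplication theorems were proved by Chen, Ding and Zhang \cite{CDZ} for acyclic quivers, and by Xu and Yang \cite{XY} for weighted projective lines. Xu and Yang also recovered the Kronecker quantum cluster algebra from $\mathbb P^1$. In all these cases the cluster algebra is built from rigid objects. A curve of genus $g\ge1$ has no nonzero rigid sheaf. Its characters are infinite series, and the problem is to find out which algebra they span.

We solve this problem for every curve $C$ over $\mathbb F_q$, and for flags of any length. To a sheaf $M$ we attach a $q$-difference operator $Z_n(M)$ in $n$ variables, whose coefficients count the filtrations
$$0=M_0\subseteq M_1\subseteq\cdots\subseteq M_n=M$$
with prescribed ranks and degrees. Theorem \ref{main} says that, after a change of gauge and the inversion of one shift, the $Z_n(M)$ span the algebra generated by $(p_1\cdots p_n)^{-1}$ and the operators
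\begin{equation}\label{monopole}
\sum_{|I|=k}\varphi(x_I;x_{I^c})\prod_{i\in I,\ j\notin I}\frac{\prod_{a=1}^g(1-\alpha_ax_i/x_j)}{1-x_i/x_j}\ \prod_{i\in I}p_i .
\end{equation}
Here $p_i$ replaces $x_i$ by $qx_i$, and $\alpha_1,\dots,\alpha_g$ are half of the Frobenius eigenvalues of $C$. This algebra is the quantized $K$-theoretic Coulomb branch of the quiver with one vertex and $g$ loops. For $g=1$ it is the spherical double affine Hecke algebra of $GL_n$. Thus the flag counts of an arbitrary bundle, of any rank, are given by a finite expression in the operators of line bundles. Conversely, every element of the Coulomb branch is a finite combination of flag counts and shifts.

The case $n=2$ answers Xu's question for curves over finite fields. The characters satisfy a cluster multiplication theorem (Theorem \ref{mult}). They span the upper bound of a quantum seed of Markov type, one of whose exchange polynomials is half of the Weil polynomial of $C$ (Theorem \ref{cluster}). For an elliptic curve this is the skein algebra of a punctured torus, and the puncture records the trace of Frobenius (Proposition \ref{elliptic}).

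Let us compare this with earlier work. Quantum characters given by point counts are due to Rupel \cite{Ru}, and flag versions for quivers appear in \cite{BR}. Hall algebras of curves were related to Eisenstein series by Kapranov \cite{Ka}. Schiffmann and Vasserot described their spherical parts by shuffle algebras \cite{SV2}, and mapped the elliptic one onto spherical double affine Hecke algebras \cite{SV1}. Maps from quantum loop algebras and shuffle algebras to Coulomb branches are constructed in \cite{FT,JN}. For links between such operators and cluster algebras, see \cite{DK,SS}. So the role of line bundles is in essence known. The main new point is that \emph{every individual sheaf} has its character in the Coulomb branch, although it does not in general belong to the spherical Hall algebra.

The proof has two ingredients. Serre duality shows that the character of a bundle commutes with certain operators up to a scalar and terms of lower rank. The Riemann hypothesis for $C$ shows that products of these operators combine to give a unit. Comparing two ways of moving this unit past the character gives the theorem.

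Section 1 defines the characters. Section 2 studies the operators of line bundles, and Section 3 proves two counting identities. The theorems are stated and proved in Section 4, which ends with the example of an elliptic curve.

\section{Preliminaries}

\subsection{Curves}
Let $C$ be a smooth, projective, geometrically connected curve of genus $g$ over $\mathbb F_q$, and put $h=g-1$. Sheaves are coherent. The class of a sheaf $M$ is the pair $(r_M,d_M)\in\Z^2$ of its rank and degree, and we often denote it by $M$ as well. For a class $u$, put $d_u^+=d_u+hr_u$. By Riemann--Roch, the Euler form is
$$\eu{u,a}=r_ud_a-r_ad_u^+ .$$
Let $\tau=-\otimes\omega_C$, so that $\tau u=(r_u,d_u+2hr_u)$. Serre duality reads $\Ext^1(M,N)\cong\Hom(N,\tau M)^*$, and gives $\eu{u,\tau a}=-\eu{a,u}$.

Let $\zeta(t)$ be the generating series of effective divisors by degree. We use the following facts \cite[Chapter 5]{St}. There are line bundles of every degree. We have
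$$\zeta(t)=\frac{P(t)}{(1-t)(1-qt)},\qquad P(t)=\prod_{a=1}^g(1-\alpha_at)(1-qt/\alpha_a),\qquad |\alpha_a|=q^{1/2}.$$
In particular, $\xi(t):=t^{-h}\zeta(t)$ satisfies
\begin{equation}\label{FE}
\xi(1/qt)=\xi(t).
\end{equation}

\subsection{The Coulomb branch}
Let $\cD_n$ be the algebra generated by the field $\C(x_1,\dots,x_n)$ and commuting invertible elements $p_1,\dots,p_n$, with $p_ix_j=q^{\delta_{ij}}x_jp_i$. Let $\Lambda_k$ be the ring of symmetric Laurent polynomials in $k$ variables. Put $\Delta=x_1\cdots x_n$ and $[n]=\{1,\dots,n\}$.

Define $\cC_n\subseteq\cD_n$ to be the $\C$-algebra generated by $(p_1\cdots p_n)^{-1}$ and the operators \eqref{monopole}, where $0\le k\le n$, $I\subseteq[n]$, and $\varphi$ is any $S_k\times S_{n-k}$-invariant Laurent polynomial. These are the dressed minuscule monopole operators for $GL_n$ with $g$ adjoint fields; see \cite{BFN,FT}, and \cite{BEF} for $g=1$. We take this description as the definition of the Coulomb branch. The convolution construction is not used.

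\subsection{Flag characters}
Put $Z_0(0)=\bar Z_0(0)=1$, and $Z_0(M)=\bar Z_0(M)=0$ for $M\ne0$. For $n\ge1$ define
\begin{align}
Z_n(M)&=\sum_{U\subseteq M}q^{r_ad_u^+}\,Z_{n-1}(U)\,x_n^{hr_u-d_a}p_n^{r_a},\label{Z}\\
\bar Z_n(N)&=\sum_{N'\subseteq N}q^{r_c(d_b+hr_c)}\,\bar Z_{n-1}(\tau^{-1}(N/N'))\,x_n^{d_b+hr_c}p_n^{-r_b}.\label{Zbar}
\end{align}
Here $u,a,b,c$ are the classes of $U$, $M/U$, $N'$, $N/N'$. Up to a power of $q$, each coefficient of $Z_n(M)$ is the number of $n$-step flags in $M$ with given classes of subquotients. The series $\bar Z_n$ is auxiliary.

A sheaf has finitely many subsheaves of each class, and their degrees are bounded above. So both series are Laurent polynomials in the $p_i$ with coefficients in the domain
$$\C[[x_1/x_2,\dots,x_{n-1}/x_n]][x_1^{\pm1},\dots,x_n^{\pm1}].$$
We work over its fraction field, and so in an algebra containing $\cD_n$. All the series have nonnegative coefficients, which justifies the rearrangements below.

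Put $D=\prod_ix_i^{h(n-i)}p_i$. If a flag has subquotients of classes $(r_i,d_i)$, its monomial in $Z_n(M)$ is $\prod_ix_i^{h(r_1+\dots+r_{i-1})-d_i}p_i^{r_i}$. It follows that
\begin{equation}\label{normal}
D\,Z_n(M)=q^{-d_M}Z_n(M)\,D,\qquad \Delta\,Z_n(M)=q^{-r_M}Z_n(M)\,\Delta .
\end{equation}

\section{Operators induced by line bundles}

Fix $n\ge1$ and set
$$e_i=\prod_{j>i}x_j^h\zeta(x_i/x_j)\cdot p_i,\qquad
\bar e_i=\prod_{j>i}(qx_j/x_i^2)^h\prod_{j<i}\zeta(x_j/x_i)\cdot p_i^{-1}.$$

\begin{lemma}\label{rankone}
If $T$ is torsion, then $Z_n(T),\bar Z_n(T)\in\Lambda_n$. If $L$ is a line bundle of degree $d$, then
$$Z_n(L)=E_d:=\sum_ix_i^{-d}e_i,\qquad \bar Z_n(L)=\bar E_d:=\sum_ix_i^{d}\bar e_i .$$
\end{lemma}

\begin{proof}
The duality $T\mapsto\mathcal Ext^1(T,\mathcal O)\cong T$ shows that $T$ has as many subsheaves of degree $k$ as of degree $d_T-k$. Applied to $M_{i+1}/M_{i-1}$, this gives the symmetry in $x_i$ and $x_{i+1}$.

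A flag in $L$ is given by the index $i$ of its rank one step and one effective divisor for each torsion step. In \eqref{Z} the torsion steps are the $j>i$. Each contributes $x_j^h\zeta(x_i/x_j)$. In \eqref{Zbar} the torsion steps are the $j<i$, and each contributes $\zeta(x_j/x_i)$. There each step $j>i$ contributes $(qx_j)^h$ and lowers the degree of the line bundle by $2h$.
\end{proof}

\begin{lemma}\label{relations}
There are elements $e_I,\bar e_I\in\cD_n$, for $I\subseteq[n]$, such that for every ordering $i_1,\dots,i_k$ of $I$
\begin{equation}\label{eI}
e_{i_1}\cdots e_{i_k}=\prod_{a<b}\xi(x_{i_a}/x_{i_b})\,e_I,\qquad
\bar e_{i_1}\cdots\bar e_{i_k}=\prod_{a<b}\xi(x_{i_b}/x_{i_a})\,\bar e_I .
\end{equation}
We have $e_{[n]}=D$, $\ \bar e_{[n]}\in\C^*D^{-1}$, and
\begin{equation}\label{ebar}
\bar e_i=\prod_{j\ne i}(x_j/x_i)^h\cdot e_{[n]\setminus i}\,D^{-1}.
\end{equation}
\end{lemma}

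\begin{proof}
Let $i<k$. The products $e_ie_k$ and $e_ke_i$ differ only in the factor attached to the pair $(i,k)$. This factor is $x_i^h\xi(x_i/x_k)$ in the first product, and $x_i^h\xi(x_i/qx_k)=x_i^h\xi(x_k/x_i)$ in the second, by \eqref{FE}. The corresponding factors of $\bar e_k\bar e_i$ and $\bar e_i\bar e_k$ are $x_i^{-h}\xi(x_i/x_k)$ and $x_i^{-h}\xi(x_k/x_i)$. This proves \eqref{eI}. Computing $e_1\cdots e_n$ and $\bar e_n\cdots\bar e_1$ gives $e_{[n]}=D$ and $\bar e_{[n]}=\prod_ix_i^{-h(n-i)}p_i^{-1}$. Finally,
$$e_i\bar e_i=\prod_{j\ne i}(x_j/qx_i)^h\,\xi(x_i/x_j),\qquad e_i\,e_{[n]\setminus i}=\prod_{j\ne i}\xi(x_i/x_j)\,D,$$
and these two formulas give \eqref{ebar}.
\end{proof}

Put $\omega(t)=\prod_{a=1}^g(1-\alpha_at)/(1-t)$, so that $\omega(t)\omega(1/qt)$ is a nonzero constant multiple of $\xi(t)$. Hence the elements $\prod_{j\ne i}\omega(x_i/x_j)\,p_i$ satisfy the same commutation relations as the $e_i$. These relations present $\cD_n$ over $\C(x_1,\dots,x_n)$. So there is an automorphism $\Gamma$ of $\cD_n$ with
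$$\Gamma(x_i)=x_i,\qquad\Gamma(e_i)=\prod_{j\ne i}\omega(x_i/x_j)\,p_i .$$
It sends $e_I$ to $\prod_{i\in I,j\notin I}\omega(x_i/x_j)\prod_{i\in I}p_i$, times a nonzero constant depending only on $|I|$. Therefore $\cB_n:=\Gamma^{-1}(\cC_n)$ is generated by $D^{-1}$ and the elements
\begin{equation}\label{gens}
\sum_{|I|=k}\varphi(x_I;x_{I^c})\,e_I\qquad(0\le k\le n).
\end{equation}
It contains $\Lambda_n$, $D$ and all $E_d$. By \eqref{ebar} it also contains all $\bar E_d$.

\begin{Prop}\label{unit}
\textup{(1)} For $1\le k\le n$ and $\Theta\in\Lambda_k$, the element $\sum_{|I|=k}\Theta(x_I)e_I$ is a linear combination of products $E_{d_1}\cdots E_{d_k}$.

\textup{(2)} There are finitely many scalars $\kappa_{\mathbf d}$, $\mathbf d\in\Z^n$, such that for all $m\in\Z$
$$\Delta^mD^{-1}=\sum_{\mathbf d}\kappa_{\mathbf d}\,\bar E_{d_1+m}\cdots\bar E_{d_n+m}.$$
\end{Prop}

\begin{proof}
For $\psi=\sum\kappa_{\mathbf d}t^{\mathbf d}\in R:=\C[t_1^{\pm1},\dots,t_k^{\pm1}]$ we have
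$$\sum_{\mathbf d}\kappa_{\mathbf d}E_{-d_1}\cdots E_{-d_k}=\sum_{i_1,\dots,i_k}\psi(q^{m_1}x_{i_1},\dots,q^{m_k}x_{i_k})\,e_{i_1}\cdots e_{i_k},$$
where $m_b$ is the number of $a<b$ with $i_a=i_b$. Suppose that $\psi$ is divisible by $\prod_{a<b}(1-qt_a/t_b)$. Then the terms with a repeated index vanish. By \eqref{eI} the sum is $\sum_I\Theta(x_I)e_I$, where
$$\Theta=\sum_{w\in S_k}w\Big(\psi\prod_{a<b}\xi(t_a/t_b)\Big).$$
The elements $\Theta$ obtained in this way form the ideal $\partial(\Pi R)$ of $\Lambda_k$, where
$$\Pi=\prod_{a<b}P(t_a/t_b),\qquad \partial(\psi')=\sum_{w\in S_k}w\Big(\psi'\prod_{a<b}(t_a-t_b)^{-1}\Big).$$
The $\Lambda_k$-module $R$ is free, and $(\psi',\psi'')\mapsto\partial(\psi'\psi'')$ is a perfect pairing on it \cite{De}. If $\partial(\Pi R)$ lay in a maximal ideal $\mathfrak m$, we would therefore have $\Pi\in\mathfrak mR$. Then $\Pi$ would vanish on a whole $S_k$-orbit in $(\C^*)^k$. But every orbit has a point with $|t_1|\ge\dots\ge|t_k|$, and $\Pi$ is nonzero there because the roots of $P$ have absolute value $q^{-1/2}<1$. So $\partial(\Pi R)=\Lambda_k$, which proves (1).

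The same argument, with $t_a/t_b$ replaced by $t_b/t_a$, applies to products of the $\bar E_d$. Take $k=n$ and $\Theta$ a constant to obtain (2) for $m=0$. Multiplying $\psi$ by $(t_1\cdots t_n)^m$ gives the general case.
\end{proof}

\begin{Cor}\label{generation}
The algebra $\cB_n$ is generated by $D^{-1}$ and the $E_d$, $d\in\Z$.
\end{Cor}

\begin{proof}
By Proposition \ref{unit}(1) with $k=n$, the algebra they generate contains $\Lambda_nD$, and hence $\Lambda_n$. The ring of $S_k\times S_{n-k}$-invariants is generated by $\Lambda_n$ and $\Lambda_k$. So Proposition \ref{unit}(1) gives all the elements \eqref{gens}.
\end{proof}

\section{Extensions and Serre duality}

\subsection{Extensions}
For $\varepsilon\in\Ext^1(M,N)$, let $B_\varepsilon$ be the middle term. The results of this subsection are of a familiar kind and also follow from Green's formula \cite{Gr}.

\begin{lemma}\label{lifts}
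Fix $U\subseteq M$ and $U'\subseteq N$. Consider the pairs $(\varepsilon,B)$ in which $B\subseteq B_\varepsilon$ meets $N$ in $U'$ and has image $U$ in $M$. There are $|\Ext^1(M,N)|\,q^{\eu{U,N/U'}}$ of them, and each element of $\Ext^1(U,U')$ occurs equally often as the class of $B$.
\end{lemma}

\begin{proof}
The restriction $\Ext^1(M,N)\to\Ext^1(U,N)$ is onto, and the sequence
$$\Hom(U,N/U')\to\Ext^1(U,U')\to\Ext^1(U,N)\to\Ext^1(U,N/U')\to0$$
is exact. For fixed $\varepsilon$, the subsheaves $B$ correspond to the splittings of the image of $\varepsilon$ in $\Ext^1(U,N/U')$. They exist if and only if this image is zero. In that case they form a torsor under $\Hom(U,N/U')$, and their classes cover the fibre over $\varepsilon|_U$ uniformly. Both claims follow.
\end{proof}

\begin{Prop}\label{product}
For all sheaves $M$ and $N$,
$$Z_n(M)Z_n(N)=\frac{q^{-r_Md_N}}{|\Ext^1(M,N)|}\sum_{\varepsilon\in\Ext^1(M,N)}Z_n(B_\varepsilon).$$
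\end{Prop}

\begin{proof}
The case $n=0$ is clear. Expand the left side by \eqref{Z} as a sum over $U\subseteq M$ and $U'\subseteq N$, with classes $u,a$ and $u',a'$. Apply the induction hypothesis to $Z_{n-1}(U)Z_{n-1}(U')$, and expand the right side by Lemma \ref{lifts}. The terms of $(U,U')$ on the two sides agree because
\begin{multline}\label{exp1}
r_ad_u^++r_{a'}d_{u'}^+-r_ud_{u'}+r_a(hr_{u'}-d_{a'})\\
=r_{a+a'}d_{u+u'}^++\eu{u,a'}-r_{u+a}d_{u'+a'} .\qedhere
\end{multline}
\end{proof}

\subsection{Kernels and cokernels}
Put $T_n(K,Q)=q^{-r_Qd_K}\bar Z_n(Q)Z_n(K)$. The next identity resembles the cross relation in the Drinfeld double of a Hall algebra \cite{Xi}. Its proof applies Serre duality once for each step of the flag.

\begin{Prop}\label{serre}
If $\Hom(N,\tau^nM)=0$, then
$$\sum_{f\in\Hom(M,N)}T_n(\ker f,\coker f)=q^{-r_Nd_M^+}\,Z_n(M)\bar Z_n(N).$$
\end{Prop}

\begin{proof}
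Denote the left side by $\Sigma_n(M,N)$. For $n=0$ it counts the isomorphisms $M\to N$. By hypothesis there is none unless $M=N=0$, so the formula holds. Let $n\ge1$. For classes $u,a,b,c$ put
$$\theta=r_{a-b}\,d_u^+-r_c(d_{a-b}-hr_c),\qquad
\mu(u,a,b,c)=q^{\theta}\,x_n^{h(r_u+r_c)-d_{a-b}}\,p_n^{r_{a-b}} .$$
Multiplying \eqref{Zbar} by \eqref{Z} gives
$$T_n(K,Q)=\sum_{U\subseteq K,\ Q'\subseteq Q}T_{n-1}(U,\tau^{-1}(Q/Q'))\,\mu(U,K/U,Q',Q/Q').$$

Take $K=\ker f$ and $Q=\coker f$, and write $Q'=N'/\im f$. The triples $(f,U,Q')$ correspond to the triples consisting of $U\subseteq M$, $N'\subseteq N$ and a map $M/U\to N'$. The monomial $\mu$ depends on $a$ and $b$ only through $a-b$, so it does not depend on this map. Moreover
$$|\Hom(M/U,N')|=q^{\eu{M/U,N'}}\,|\Hom(N',\tau(M/U))|.$$
Writing $\tilde\mu(u,a,b,c)=q^{\eu{a,b}}\mu(u,a,b,c)$, we obtain
\begin{equation}\label{middle}
\Sigma_n(M,N)=\sum_{U,N'}\ \sum_{f':N'\to\tau(M/U)}T_{n-1}(U,\tau^{-1}(N/N'))\,\tilde\mu(U,M/U,N',N/N').
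\end{equation}

A triple $(U,N',f')$ amounts to two chains $U\subseteq M''\subseteq M$ and $N''\subseteq N'\subseteq N$ with an isomorphism $N'/N''\cong\tau(M''/U)$. The same data describe a triple consisting of $M''\subseteq M$, $N''\subseteq N$ and a map $f'':M''\to\tau^{-1}(N/N'')$. Here $\ker f''=U$ and $\coker f''=\tau^{-1}(N/N')$.

From now on let $u,a,b,c$ be the classes of $M''$, $M/M''$, $N''$, $N/N''$, and let $j$ be the class of $M''/U$. The last factor in \eqref{middle} is
$$\tilde\mu(u-j,\ a+j,\ b+\tau j,\ c-\tau j).$$
We claim that it is independent of $j$. Compared with $j=0$, the rank $r_{a-b}$ is unchanged, while $d_{a-b}$ and $h(r_u+r_c)$ both drop by $2hr_j$. So the exponents of $x_n$ and $p_n$ are unchanged. The exponent $\theta$ increases by
$$r_jd_{a-b}-r_{a-b}d_j^+-hr_j^2=\eu{j,a-b}+\eu{j,j}.$$
The exponent $\eu{a,b}$ decreases by the same amount, since $\eu{a+j,\tau j}=-\eu{j,a+j}$. This proves the claim. Hence
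$$\Sigma_n(M,N)=\sum_{M'',N''}\Sigma_{n-1}(M'',\tau^{-1}(N/N''))\,\tilde\mu(u,a,b,c).$$

The group $\Hom(\tau^{-1}(N/N''),\tau^{n-1}M'')$ embeds in $\Hom(N,\tau^nM)=0$. By induction, the term of $(M'',N'')$ is therefore
$$q^{\theta+\eu{a,b}-r_cd_u^+}\,Z_{n-1}(M'')\,\bar Z_{n-1}(\tau^{-1}(N/N''))\,x_n^{h(r_u+r_c)-d_{a-b}}p_n^{r_{a-b}} .$$
The corresponding term of $Z_n(M)\bar Z_n(N)$ has the same form, with the exponent of $q$ replaced by $r_ad_u^++(r_a+r_c)(d_b+hr_c)$. The first exponent minus the second is $-(r_b+r_c)(d_u^++d_a^+)=-r_Nd_M^+$.
\end{proof}

\section{Main theorems and proofs}

\subsection{The main theorem}
Let $\cA_n(C)$ be the $\C$-span of the elements $Z_n(M)D^m$, where $M$ runs through all sheaves on $C$ and $m\in\Z$.

\begin{theorem}\label{main}
For every $n\ge1$, the space $\cA_n(C)$ is a subalgebra of $\cD_n$. It is generated by $D^{-1}$ and the characters of line bundles, and $\Gamma$ restricts to an isomorphism
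$$\cA_n(C)\xrightarrow{\ \sim\ }\cC_n .$$
\end{theorem}

\begin{proof}
By Proposition \ref{product} and \eqref{normal}, $\cA_n(C)$ is an algebra. It contains $\cB_n$ by Corollary \ref{generation}. It remains to show that $Z_n(M)\in\cB_n$ for all $M$. We use induction on the rank $r$ of $M$.

The case $r=0$ is Lemma \ref{rankone}. Let $r\ge1$. Write $M=V\oplus T$ with $V$ a bundle and $T$ torsion. Since $\Ext^1(V,T)=0$, the element $Z_n(M)$ is a multiple of $Z_n(V)Z_n(T)$. So we may assume that $M$ is a bundle.

Let $L$ be a line bundle of large degree $d$, so that $\Hom(L,\tau^nM)=0$. For $0\ne f:M\to L$, the kernel has rank $r-1$ and the cokernel is torsion. Hence $T_n(\ker f,\coker f)\in\cB_n$. The term $f=0$ in Proposition \ref{serre} is $q^{-d_M}\bar E_dZ_n(M)$. Thus
$$\bar E_d\,Z_n(M)\equiv q^{-hr}Z_n(M)\,\bar E_d\pmod{\cB_n}\qquad\text{for all }d\gg0.$$
Since $\cB_n$ is an algebra containing the $\bar E_d$, we may iterate this congruence. Put $G=\Delta^mD^{-1}$ with $m\gg0$. Proposition \ref{unit}(2) gives
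$$G\,Z_n(M)\equiv q^{-nhr}Z_n(M)\,G\pmod{\cB_n}.$$
On the other hand, \eqref{normal} gives the equality
$$G\,Z_n(M)=q^{d_M-mr}Z_n(M)\,G.$$
For large $m$ the two scalars differ, so $Z_n(M)G\in\cB_n$. As $G$ is a unit of $\cB_n$, we conclude that $Z_n(M)\in\cB_n$.
\end{proof}

\begin{remark}
In particular, $\cA_n(C)$ depends only on the zeta function of $C$. Each $Z_n(M)$ has rational coefficients, and $\Gamma(Z_n(M))$ is $S_n$-invariant. Rationality and functional equations are what the theory of Eisenstein series predicts. The theorem also determines exactly which operators can occur.
\end{remark}

\subsection{The cluster multiplication theorem}
We now take $n=2$ and pass to the usual normalization of quantum cluster characters. Put $v=q^{1/2}$ and $A=q^{1/4}$. For classes $u,a$ put
$$[u,a]=r_ad_u-r_ud_a,\qquad\sigma u=(r_u,d_u^+).$$
Then $\sigma$ preserves $[\,,]$, and we have $\sigma^2=\tau$, $\ \sigma+\sigma^{-1}=2$ and $\eu{u,a}=[a,\sigma u]$.

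Consider the quantum torus with basis $W^\gamma$, $\gamma\in\Z^2$, and product $W^\gamma W^{\gamma'}=A^{[\gamma,\gamma']}W^{\gamma+\gamma'}$. Its generators $x=W^{(0,-1)}$ and $s=W^{(1,0)}$ satisfy $sx=vxs$. Define
$$w(u,a)=v^{-\eu{u,a}}W^{\sigma u-\sigma^{-1}a},\qquad X_M=\sum_{U\subseteq M}w(U,M/U)\in\C((x))[s^{\pm1}].$$
The properties of $\sigma$ give
$$[\sigma u-\sigma^{-1}a,\ \sigma u'-\sigma^{-1}a']=[u+a,u'+a']+2\eu{u,a'}-2\eu{u',a},$$
and therefore
\begin{equation}\label{ww}
w(u,a)\,w(u',a')=A^{[u+a,u'+a']}q^{\eu{u,a'}}\,w(u+u',a+a').
\end{equation}
The following theorem has the same shape as those of \cite{CDZ,XY}, and its proof follows the plan of \cite{Xu}.

\begin{theorem}\label{mult}
For any sheaves $M,N$ on $C$,
\begin{multline*}
\big(|\Ext^1(M,N)|-1\big)X_MX_N=A^{[M,N]}\sum_{0\ne\varepsilon\in\Ext^1(M,N)}X_{B_\varepsilon}\\
+\sum_{0\ne f\in\Hom(N,\tau M)}A^{[N,\im f]-[\tau M,\im f]}\,X_{\tau^{-1}\coker f}\,X_{\ker f}.
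\end{multline*}
\end{theorem}

\begin{proof}
Lemma \ref{lifts} and \eqref{ww} give
\begin{equation}\label{hall}
|\Ext^1(M,N)|\,X_MX_N=A^{[M,N]}\sum_\varepsilon X_{B_\varepsilon}.
\end{equation}
Consider the term $\varepsilon=0$. Over a pair $U\subseteq M$, $U'\subseteq N$ there are $|\Hom(U,N/U')|$ subsheaves of $M\oplus N$. By \eqref{ww} and Serre duality,
$$A^{[M,N]}X_{M\oplus N}=\sum_{U,U'}|\Hom(N/U',\tau U)|\ w(u,a)\,w(u',a').$$
Exchange the sums. For fixed $f:N\to\tau M$, put $J=\tau^{-1}\im f$, of class $j$. We must sum over $U\supseteq J$ and $U'\subseteq\ker f$, that is, over the subsheaves of $M/J$ and of $\ker f$. The matching term of $X_{M/J}X_{\ker f}$ is
$$w(u-j,a)\,w(u',a'-\tau j)=A^{\nu}\,w(u,a)\,w(u',a'),$$
where
\begin{align*}
\nu&=2\eu{j,a-u'}+\eu{j,\sigma(u+u')-\sigma^{-1}(a+a')}\\
&=\eu{j,\sigma M-\sigma^{-1}N}=[\tau M,\tau j]-[N,\tau j].
\end{align*}
So $A^{[M,N]}X_{M\oplus N}=\sum_fA^{-\nu}X_{M/J}X_{\ker f}$. The term $f=0$ is $X_MX_N$. Substituting in \eqref{hall} gives the theorem.
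\end{proof}

\subsection{The cluster algebra}
Let $\cA(C)$ be the span of all $X_M$. It is an algebra by \eqref{hall}. Put $z=x+x^{-1}$. For a line bundle of degree $d$, the definition gives the character
\begin{equation}\label{Xd}
X_d=A^{-d}(x^dS_-+x^{-d}S_+),\qquad S_-=(x/A)^{-h}s^{-1},\quad S_+=(Ax)^{-h}\zeta(x^2)s .
\end{equation}
Hence
\begin{equation}\label{zX}
S_+S_-=(vx^2)^{-h}\zeta(x^2),\qquad zX_d=AX_{d+1}+A^{-1}X_{d-1}.
\end{equation}

\begin{lemma}\label{descend}
The algebra $\cA(C)$ contains $z$ and is generated by the $X_d$.
\end{lemma}

\begin{proof}
Let $m(u,a)=q^{r_ad_u^+}x_1^{-d_u}p_1^{r_u}x_2^{hr_u-d_a}p_2^{r_a}$ be the term of a subsheaf in $Z_2$, and give it the degree $u+a\in\Z^2$. These monomials form a basis of the quantum torus on $x_1,x_2,p_1,p_2$. Define $\rho(m(u,a))=w(u,a)$, and extend $\rho$ linearly to homogeneous series. By \eqref{exp1} and \eqref{ww}, $\rho$ is multiplicative on homogeneous elements, up to nonzero scalars depending only on their degrees. We have $\rho(Z_2(M))=X_M$ and $\rho(x_1+x_2)=z$. The element $D$ is proportional to $m((1,-h),(1,h))$, so $\rho(D^{\pm1})$ are scalars. By Theorem \ref{main}, $Z_2(M)$ and $x_1+x_2$ are combinations of products of the homogeneous elements $E_d$ and $D^{-1}$. Now apply $\rho$.
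\end{proof}

Write $Y_d$ and $S^0_\pm$ for the elements \eqref{Xd} of the curve $\mathbb P^1$. Formula \eqref{hall} and Theorem \ref{mult} give the quantum Kronecker relations
$$Y_{d+1}Y_d=vY_dY_{d+1},\qquad Y_{d+1}Y_{d-1}=vY_d^2+1 .$$
Inside the skew field of fractions of $\C(x)[s^{\pm1}]$, let $\cT_d$ be the algebra generated by $Y_d^{\pm1}$ and $Y_{d+1}^{\pm1}$. It is a quantum torus, because the abstract torus with this relation is simple. Put $\eta=A^{-1}Y_0Y_1^{-1}$, so that $Y_0\eta=v\eta Y_0$. Define
$$\Phi(x)=\prod_{a=1}^g\beta_a^{-1/2}(1+\beta_avx^2)=\sum_k\Phi_k\,(vx^2)^k,\qquad\beta_a=-\alpha_a/v,$$
for any choice of square roots. Let $\cT_\infty$ be the quantum torus generated by $\eta^{\pm1}$ and $(\Phi(\eta)Y_0)^{\pm1}$.

The tori $\cT_1$, $\cT_{-1}$ and $\cT_\infty$ are the mutations of $\cT_0$ in the directions $Y_1^2$, $Y_0^{-2}$ and $\eta^2$. Any two of these monomials commute up to $q^{\pm2}$, and their product is a scalar. So the quiver is the Markov quiver, with its third vertex taken $g$ times and carrying the coefficients $\beta_1,\dots,\beta_g$. Following \cite{BFZ,BZ}, we call
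$$\cU=\cT_0\cap\cT_1\cap\cT_{-1}\cap\cT_\infty$$
the upper bound of this seed.

\begin{theorem}\label{cluster}
There is an isomorphism $\iota:\cA(C)\to\cU$ with
$$\iota(z)=z,\qquad\iota(X_d)=\sum_{k=0}^g\Phi_k\,Y_{d-2k}.$$
The elements $z^m$ $(m\ge0)$ and $X_dX_0^{k-1}$ $(d\in\Z,\ k\ge1)$ form a basis of $\cA(C)$.
\end{theorem}

\begin{proof}
Let $\iota$ be the automorphism of $\C(x)[s^{\pm1}]$ that fixes $x$ and sends $S_+$ to $\Phi(x)S_+^0$. We have $\Phi(x)\Phi(1/vx)=(vx^2)^{-g}P(x^2)$. So \eqref{zX} gives $\iota(S_-)=\Phi(1/x)S_-^0$, and the formula for $\iota(X_d)$ follows from \eqref{Xd}.

By \eqref{zX} and the Kronecker relations, $z$ and all $Y_d$ lie in each of $\cT_{-1},\cT_0,\cT_1$, and
$$z=\eta+\eta^{-1}+A^{-1}Y_1^{-1}Y_0^{-1}.$$
Grade $\cT_0$ by total degree in $Y_0,Y_1$. The recursion \eqref{zX} shows that $Y_d$ has degree $1$, with top component $A^{-d}\eta^{-d}Y_0$. Hence $\iota(X_dX_0^{k-1})$ has degree $k$, with top component
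\begin{equation}\label{top}
A^{-d}\eta^{-d}(\Phi(\eta)Y_0)^k .
\end{equation}
This proves that the listed elements are linearly independent.

An element of $\cT_0$ lies in $\cT_\infty$ if and only if, for every $k>0$, its component of degree $k$ lies in $\C[\eta^{\pm1}](\Phi(\eta)Y_0)^k$. So $\iota(X_d)\in\cU$, and Lemma \ref{descend} gives $\iota(\cA(C))\subseteq\cU$.

Conversely, let $F\in\cU$. By \eqref{top}, we may subtract a combination of the $\iota(X_dX_0^{k-1})$ and assume that $F$ has degree at most $0$. We show that then $F\in\C[z]$. Suppose $F\ne0$, and let $-a$ and $-a'$ be the least exponents of $Y_0$ and $Y_1$ in $F$. If $a,a'\le0$, then $F$ is constant.

Suppose $a>0$. Since $F\in\cT_1$, the coefficient of $Y_0^{-a}$ is divisible by a polynomial in $Y_1$ of degree $2a$ with nonzero constant term. So $F$ contains monomials $Y_0^{-a}Y_1^b$ and $Y_0^{-a}Y_1^{b'}$ with $b+2a\le b'\le a$. Thus $a'\ge-b\ge a$. In the same way, $a'>0$ implies $a\ge a'$, using $\cT_{-1}$. Hence a nonconstant $F$ has $a=a'>0$ and contains $Y_0^{-a}Y_1^a$. Subtracting a multiple of $z^a$ removes this monomial and creates no exponent below $-a$. So it lowers $a$, and induction finishes the proof.
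\end{proof}

\begin{remark}
Weighted curves are not treated here, and no cluster structure is claimed for $\cA_n(C)$ when $n\ge3$.
\end{remark}

\subsection{An example}
Let $g=1$ and $P(t)=1-\lambda t+qt^2$, so that $\lambda$ is the trace of Frobenius. Let $\mathrm{Sk}_A$ be the Kauffman bracket skein algebra of the once-punctured torus over $\C$, and let $\ell$ be the loop around the puncture.

\begin{Prop}\label{elliptic}
There is an isomorphism $\mathrm{Sk}_A/(\ell+\lambda q^{-1/2})\cong\cA(C)$. For coprime $r,d$, it sends the simple closed curve of slope $d/r$ to $X_M$, where $M$ is any stable sheaf of class $(r,d)$.
\end{Prop}

\begin{proof}
We use Atiyah's classification \cite{At}; see \cite{BS} for finite fields. Stable sheaves of a given primitive class are parametrized by their determinants. Let $M,N$ be stable with $[M,N]=1$. Then $\Ext^1(M,N)$ and $\Hom(N,M)$ are one-dimensional, and the nonsplit extension $B$ is stable. A nonzero map $N\to M$ is injective with stable cokernel $B'$, or surjective with stable kernel $B'$. In both cases Theorem \ref{mult} becomes
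\begin{equation}\label{skein}
X_MX_N=AX_B+A^{-1}X_{B'} .
\end{equation}
Every stable sheaf of primitive class and rank at least $2$ occurs as $B$, with $M,N,B'$ of smaller rank. By induction, its character depends only on its class.

From \eqref{Xd} we get
$$A^{b-a}X_aX_b=v^{-a-b}(x^{a+b}S_-^2+x^{-a-b}S_+^2)+v^{b-a}\big(x^{b-a}\zeta(x^2)+x^{a-b}\zeta(x^{-2})\big).$$
Together with \eqref{Xd}, this shows that $(y_1,y_2,y_3)=(z,X_0,X_1)$ satisfies
\begin{gather*}
Ay_iy_{i+1}-A^{-1}y_{i+1}y_i=(A^2-A^{-2})\,y_{i+2}\qquad(i\in\Z/3),\\
X_{-1}X_1=A^2z^2+A^{-2}X_0^2-A^2-A^{-2}-\lambda/v .
\end{gather*}
By \cite[Section 2]{BP}, the first line is a presentation of $\mathrm{Sk}_A$, and the second says that $\ell$ maps to $-\lambda/v$. The resulting homomorphism is onto by Lemma \ref{descend} and \eqref{zX}. Simple closed curves obey the recursion \eqref{skein}, so they map to the characters of stable sheaves.

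The quotient of $\mathrm{Sk}_A$ is spanned by the powers of nonperipheral simple closed curves. For $r_M>0$, the part of $X_M^k$ of lowest degree in $s$ is $W^{-kM}$. Hence these powers and the $z^k$ are linearly independent, and the homomorphism is injective.
\end{proof}

Thus \eqref{skein} computes the number of points of every Quot scheme of every stable bundle of primitive class. For instance, let $M$ be stable of class $(2,1)$. Then $X_M=A^{-1}X_1X_0-A^{-2}z$, whose coefficient of $s^0$ is
$$\frac{|C(\mathbb F_q)|}{v}\cdot\frac{x(1+x^2)}{(1-qx^2)(1-q^{-1}x^2)}
=\sum_{k\ge0}|C(\mathbb F_q)|\,\frac{q^{2k+1}-1}{q-1}\,(x/v)^{2k+1}.$$
This agrees with a direct count, since $\dim\Hom(L,M)=2k+1$ for each line bundle $L$ of degree $-k\le0$.

\end{document}
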